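\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Jim\'enez--Wakabayashi theorem\\
on path-cycle decompositions of triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jim\'enez and Wakabayashi determined which connected triangle-free graphs, with
odd vertices pairwise at distance at least~$3$, cannot be decomposed into paths
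and cycles of length at least~$4$. We give a short, self-contained proof of
their characterization. The new ingredient is a parity argument on trails that
join odd vertices.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $|X|$ for the number of
edges of a graph or trail~$X$, and call a vertex \emph{odd} or \emph{even}
according to its degree. A \emph{decomposition} of a graph is a family of
subgraphs whose edge sets partition its edge set. A \emph{4-pc decomposition}
is one whose members are paths and cycles with at least four edges each.

Gallai conjectured that $\lceil n/2\rceil$ paths suffice to decompose any
connected graph of order~$n$, and Lov\'asz~\cite{Lov} showed that
$\lfloor n/2\rfloor$ paths and cycles do. Pyber~\cite{Pyb} and Fan~\cite{Fan}
proved the conjecture under restrictions on the subgraph induced by the even
vertices. To reach graphs with many even vertices, Jim\'enez and
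Wakabayashi~\cite{JW} studied 4-pc decompositions, and obtained the conjecture
for a class of sparse triangle-free graphs. It was later verified for
triangle-free planar graphs by Botler, Jim\'enez and Sambinelli~\cite{BJS}, and
for planar graphs by Blanch\'e, Bonamy and Bonichon~\cite{BBB}. Those two
results bound the number of paths; our concern here is their length.

\subsubsection*{Contributions}

Let $\G$ be the class of connected triangle-free graphs in which any two odd
vertices are at distance at least~$3$. We give a new proof of the main theorem
of~\cite{JW}; hanging-square graphs are defined in Section~\ref{sec:hs}.

\begin{theorem}[Jim\'enez and Wakabayashi]\label{thm:main}
For $G\in\G$, exactly one of the following holds: $G$ has a 4-pc decomposition,
or $G$ is a hanging-square graph.
\end{theorem}

The only earlier proof we know is the original one. It uses three minimum
counterexample arguments: one for trees, one for graphs with cycles, and one
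for the converse. These rest on seven lemmas that go through the ways in which
a path or a cycle can meet a hanging-square graph.

We work with trails instead, which spares us most questions of how two
subgraphs intersect. In a graph of~$\G$, a trail between two odd vertices has a
4-pc decomposition unless its length is $3$ modulo~$4$. Moreover, the graph
splits into such trails with at most one of odd length, and that one can be
routed through any vertex we like. From this we show that, when there is no
4-pc decomposition, all cycles have length~$4$ and \emph{every} forest with the
same odd vertices as the graph is a skeleton. Three explicit decompositions
then locate the remaining edges. The converse is a pigeonhole argument.

We assume only Euler's theorem on trails, but some ideas are borrowed.
The definitions come from~\cite{JW}. So do the fact that a skeleton can be built
from any of its brrb-paths and the exchange between a $3$-path and a long cycle
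that ends the proof of Lemma~\ref{lem:link}. The configurations excluded in
Section~\ref{sub:structure} also occur in the case analysis there.
Lemma~\ref{lem:parity}, without the prescribed vertex, is a theorem of
Chartrand, Polimeni and Stewart~\cite{CPS}, and switching trails at a common
vertex is a classical device, see Kotzig~\cite{Kot}.

\subsubsection*{Organization of the paper}

Section~\ref{sec:hs} recalls the exceptional graphs. In Section~\ref{sec:main}
we prove Theorem~\ref{thm:main}, except for Proposition~\ref{prop:frame}, which
is established by means of trails in Section~\ref{sec:trails}. We close with a
few remarks in Section~\ref{sec:remarks}.

\section{Hanging-square graphs}\label{sec:hs}

A \emph{$k$-path} is a path with $k$ edges, and a \emph{square} is a cycle with
four edges. We colour vertices black~(b) or red~(r).

\begin{definition}[Skeletons]
A \emph{skeleton} is a coloured tree obtained from a $3$-path coloured brrb by
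a sequence of steps, each of one of two kinds:
\begin{itemize}
\item identify a red vertex with the central vertex of a new $4$-path coloured
brrrb;
\item identify a black vertex with the central vertex of a new $6$-path
coloured brrbrrb.
\end{itemize}
The central vertex of an added path is its \emph{joint}. The initial path
followed by the added paths is a \emph{building sequence}. Any $3$-path of the
skeleton coloured brrb is a \emph{brrb-path}.
\end{definition}

The next properties hold for the initial path and are preserved by both steps.

\begin{observation}\label{obs:skel}
In a skeleton, the black vertices are the odd ones, no two of them are
adjacent, and each red vertex has exactly one black neighbour. The number of
edges with two red ends is one less than the number of black vertices.
\end{observation}

\begin{definition}[Bunches]
A \emph{bunch} is a copy of $K_{2,2k}$, $k\ge1$, with a distinguished partition
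class of size two. The two vertices of this class are its \emph{joints}.
\end{definition}

\begin{definition}[Hanging-square graphs]\label{def:hs}
A \emph{hanging-square graph} $H$ consists of a skeleton $T$ and some bunches,
no two with the same pair of joints, subject to the following conditions.
\begin{itemize}
\item[(i)] Each bunch meets $T$ precisely in one of its joints (a
\emph{$1$-bunch}) or in both (a \emph{$2$-bunch}). Two bunches share no vertex
outside~$T$.
\item[(ii)] The joints of each $2$-bunch $B$ are the vertices $x_0,x_2$ of a
brrb-path $P_B=x_0x_1x_2x_3$ of~$T$. Different $2$-bunches have different
paths.
\item[(iii)] For each such $B$ we have $d_H(x_1)=2$, and in $H-E(B)$ the vertex
$x_0$ has degree~$1$ or the vertex $x_2$ has degree~$2$.
\end{itemize}
\end{definition}

\section{Proof of the main result}\label{sec:main}

Call a graph or trail \emph{good} if it has a 4-pc decomposition, and
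\emph{bad} otherwise. Deleting the edges of a good subgraph from a bad graph
leaves a bad graph. A triangle-free graph without odd vertices is good, since
it decomposes into cycles. Theorem~\ref{thm:main} consists of two facts.
\begin{itemize}
\item[] \emph{Fact 1.} Bad graphs in $\G$ are hanging-square graphs
(Theorem~\ref{thm:structure}).
\item[] \emph{Fact 2.} Hanging-square graphs are bad
(Proposition~\ref{prop:bad}).
\end{itemize}

\subsection{Properties of skeletons}

\begin{lemma}\label{lem:skel}
Let $T\in\G$ be a tree in which every vertex lies on a $3$-path with odd ends.
Then $T$ is a skeleton, and every such path $P$ starts a building sequence
of~$T$.
\end{lemma}

\begin{proof}
Colour the odd vertices of $T$ black and the others red. No two black vertices
are adjacent or have a common neighbour. Let $S$ be a maximal subtree that,
with these colours, is a skeleton built from~$P$, and suppose $S\ne T$. Some
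vertex $v$ of $S$ has a neighbour $u$ outside~$S$. Since
$d_S(v)\equiv d_T(v)\pmod 2$, it has a second one,~$u'$.

If $v$ is black, then it is the only black neighbour of~$u$, so a brrb-path
through $u$ starts with~$vu$. If $v$ is red, then its black neighbour is
in~$S$. Hence $u$ is red, and $vu$ extends to a $2$-path coloured rrb. The same
holds for~$u'$. As $T$ is a tree, the two paths so found form a path that meets
$S$ only in~$v$. Adding it contradicts the maximality of~$S$.
\end{proof}

\subsection{The structure of bad graphs}\label{sub:structure}

A \emph{frame} of $G$ is a forest $T\subseteq G$, without isolated vertices,
whose odd vertices are exactly those of~$G$. (In the language of joins, it is a
minimal join of the odd vertices.) One obtains a frame by deleting the edges of
cycles for as long as possible and discarding isolated vertices. The following
statement is proved in Section~\ref{sec:trails}.

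\begin{proposition}\label{prop:frame}
Let $G\in\G$ be bad. Then every cycle of $G$ is a square, and every frame of
$G$ is a tree that satisfies the hypothesis of Lemma~\ref{lem:skel}. In
particular, every frame is a skeleton.
\end{proposition}

\begin{theorem}\label{thm:structure}
Every bad graph $G\in\G$ is a hanging-square graph.
\end{theorem}

\begin{proof}
Fix a frame $T$ and a decomposition $\Q$ of $G-E(T)$ into cycles, all of which
are squares. For a brrb-path $P$ of~$T$, let $\D_P$ consist of $\Q$ and the
paths added in a building sequence that starts with~$P$. Then $\D_P$ is a 4-pc
decomposition of $G-E(P)$, and so
\begin{equation}\label{eq:bad}
\text{the union of $P$ with any members of $\D_P$ is bad.}
\end{equation}
An \emph{ear} is a nontrivial path of $G-E(T)$ that meets $T$ exactly in its
two ends.

\begin{claim}\label{cl:ear}
Every ear has the form $x_0yx_2$ for some brrb-path $P=x_0x_1x_2x_3$ of~$T$.
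Moreover, $d_G(y)=d_G(x_1)=2$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{cl:ear}.}
Let $R$ be an ear and $S$ the path of $T$ with the same ends. Replacing the
edges of $S$ by those of $R$ gives another frame~$T'$, which is also a
skeleton. As $T'$ is connected, the inner vertices of $S$ have degree~$2$
in~$T$; those of $R$ clearly have degree~$2$ in~$T'$. By
Observation~\ref{obs:skel}, each of these vertices has an odd neighbour on its
own path. Now $R\cup S$ is a square. If $R$ or $S$ had length~$3$, its ends
would be adjacent odd vertices. So $S=x_0x_1x_2$ and $R=x_0yx_2$, with $x_0$
black and $x_2$ red. The black neighbour $x_3$ of $x_2$ in $T$ completes~$P$.

Let $Q=x_0ypqx_0$ be the square of $\Q$ that contains $x_0y$. Then $p=x_2$, for
otherwise $x_0qpyx_2x_1x_0$ would be a cycle of length~$6$. Suppose that $y$
lies on a second square $Q'=yuzu'y$ of~$\Q$. The vertices $u,u'$ differ from
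$x_0,x_2$ because $Q$ and $Q'$ share no edge. As there are no triangles, they
also differ from $x_1,q,x_3$, and $z$ differs from $x_0,x_2$. Write
$\{x_1,q\}=\{m,m'\}$ with $m'\ne z$. The paths
\[
x_3\,x_2\,m\,x_0\,y\,u\qquad\text{and}\qquad u\,z\,u'\,y\,x_2\,m'\,x_0
\]
decompose $P\cup Q\cup Q'$, contrary to~\eqref{eq:bad}. Hence $d_G(y)=2$. The
same argument, for the frame $T'$ and its ear~$S$, gives $d_G(x_1)=2$.
\hfill$\Box$

\begin{claim}\label{cl:bunch}
The edges outside $T$ form bunches with distinct pairs of joints that satisfy
conditions~\textup{(i)} and~\textup{(ii)} of Definition~\ref{def:hs}.
\end{claim}

\noindent\emph{Proof of Claim~\ref{cl:bunch}.}
No ear has length~$1$, so every edge outside $T$ has an end in some component
$K$ of $G-V(T)$.

Suppose that $K$ has at least two neighbours in~$T$. Then it contains the
interior of an ear $x_0yx_2$, and so consists of $y$ alone. The square of $\Q$
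through $y$ is $x_0yx_2qx_0$, where $x_0qx_2$ is again an ear. Thus the ears
from $x_0$ to $x_2$ come in pairs, and together they form a $2$-bunch. No other
$2$-bunch has the same path $x_0x_1x_2x_3$, because $d_G(x_1)=2$.

Suppose now that $K$ has a single neighbour $s$ in~$T$. The subgraph $K+s$
induced by $V(K)\cup\{s\}$ is a connected union of squares of~$\Q$. If one of
them avoids~$s$, then there are two that intersect, say $Q$ and~$Q'$, with $s$
in $Q$ but not in~$Q'$. Their union is a closed trail of length~$8$ that visits
$s$ once, so it splits into two $4$-paths starting at~$s$. Take a brrb-path $P$
through~$s$, cut it at~$s$, and attach one part, possibly trivial, to each
$4$-path. This contradicts~\eqref{eq:bad}.

So all the squares contain~$s$. If two of them share another vertex, it is
opposite to $s$ in both, since otherwise they share an edge or create a
triangle. As $K$ is connected, all the squares have the same vertex opposite
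to~$s$. Hence $K+s$ is a $1$-bunch. \hfill$\Box$

\medskip
It remains to check the second half of condition~(iii). Let $B$ be a $2$-bunch,
let $P=P_B=x_0x_1x_2x_3$, and let $Q=x_0yx_2qx_0$ be a square of $\Q$ in~$B$.
Suppose that both $x_0$ and $x_2$ are incident with edges outside $P\cup B$,
and let $D_0,D_2\in\D_P$ contain such edges. Each $D_i$ is a square or an added
path with joint~$x_i$, so it splits into two paths $L_i,L_i'$ of length at
least~$2$ that start at~$x_i$. Neither $D_i$ contains $x_1$, $y$ or~$q$, as
these have degree~$2$.

Every path from $x_0$ to $x_2$ that avoids $x_1$ closes a cycle with
$x_0x_1x_2$. It therefore has length~$2$, is an ear, and lies in~$B$. It
follows that $D_0$ is vertex-disjoint from $D_2\cup x_2x_3$. Hence
\[
P\cup L_0,\qquad L_0'\cup x_0yx_2\cup L_2,\qquad x_0qx_2\cup L_2'
\]
are paths of length at least~$4$. They decompose $P\cup Q\cup D_0\cup D_2$,
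contrary to~\eqref{eq:bad}.
\end{proof}

\subsection{Hanging-square graphs are bad}

\begin{proposition}\label{prop:bad}
No hanging-square graph has a 4-pc decomposition.
\end{proposition}

\begin{proof}
Suppose that $\D$ is a 4-pc decomposition of a hanging-square graph $H$ with
skeleton~$T$. We read each path of $\D$ in both directions. For a $2$-bunch $B$
with $P_B=x_0x_1x_2x_3$, put $B^+=B\cup x_0x_1x_2$. The vertices of $B^+$ other
than $x_0,x_2$ have degree~$2$ in~$H$; call them its \emph{middle} vertices.

A \emph{pendant block at $r$} is a $1$-bunch that meets $T$ in~$r$, or a graph
$B^+$ with $x_2=r$ that contains all the edges at~$x_0$. It is a complete
bipartite graph with one class $\{r,z\}$, joined to the rest of $H$ only
through~$r$. A path that goes from $r$ into the block therefore ends there
after at most three more edges.

Each black vertex $b$ is odd in~$H$, so we can fix a path $D_b\in\D$ that
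starts at~$b$. Let $r$ be its second vertex. We assign to $b$ an edge
$\varphi(b)$ of $T$ with two red ends.

\smallskip\noindent\emph{Case 1: $r$ is a middle vertex of some $B^+$.}
Then $b$ is the joint $x_0$ of~$B$, and we put $\varphi(b)=x_1x_2$.

\smallskip\noindent\emph{Case 2: otherwise.}
The path $D_b$ is too long to start inside a $1$-bunch, so $br\in E(T)$ and $r$
is red. Consider the paths of $\D$ with second vertex~$r$. If one of them goes
from $r$ into a pendant block at~$r$, it has the form $urazc$ with $d_H(c)=2$,
and then another path of $\D$ starts with~$cr$. This correspondence is
injective and never produces~$D_b$. Hence some path of $\D$ starts with $urw$,
where $rw$ lies in no pendant block at~$r$. We have $w\ne b$, since $br$ is the
first edge of~$D_b$. So either $rw$ is an edge of $T$ with two red ends, and we
put $\varphi(b)=rw$; or $rw$ lies in a $2$-bunch $B$ with $x_2=r$, and we let
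$\varphi(b)$ be the central edge of~$P_B$.

\smallskip
In both cases $b$ is adjacent in $T$ to an end of $\varphi(b)$. By
Observation~\ref{obs:skel} and the pigeonhole principle, there is a brrb-path
$P=x_0x_1x_2x_3$ with $\varphi(x_0)=\varphi(x_3)=x_1x_2$.

If $P$ is not the path of a $2$-bunch, then one path of $\D$ starts with
$ux_1x_2$ and one starts with $u'x_2x_1$. They share an edge, so they are the
same path, of length~$3$. This is a contradiction.

So let $P=P_B$, where $B$ has joints $x_0,x_2$. By~(ii), $x_3$ falls under
Case~2, with $r=x_2$ and $rw$ in~$B^+$. Thus $B^+$ is not pendant, and by~(iii)
the only edge at $x_2$ outside $B^+$ is $x_2x_3$. The vertex $x_0$ falls under
Case~1, because $x_1$ is a middle vertex. So $D_{x_0}$ starts with $x_0yx_2$
for some middle vertex $y$ of~$B^+$. It cannot go on to another middle vertex,
where it would have to stop, so it continues with $x_2x_3$. But this is the
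first edge of~$D_{x_3}$. Again we have a path of length~$3$ in~$\D$.
\end{proof}

\section{Properties of trails in bad graphs}\label{sec:trails}

This section proves Proposition~\ref{prop:frame}. Throughout, $G\in\G$. Note
that a connected subgraph of $G$ whose odd vertices are odd in $G$ is itself
in~$\G$. A \emph{link} is a trail whose ends are two distinct odd vertices
of~$G$. We identify a trail with the subgraph formed by its edges, and denote
concatenation of trails by juxtaposition. The absence of triangles gives the
following.

\begin{observation}\label{obs:four}
A trail of length~$4$ in $G$ is a path or a square. Hence every trail whose
length is divisible by~$4$ is good.
\end{observation}

\begin{lemma}\label{lem:link}
Let $W$ be a bad link and $P$ a path in $W$ between its ends. Then $|P|=3$,
every cycle of $W-E(P)$ is a square, and $|W|\equiv3\pmod4$.
\end{lemma}

\begin{proof}
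The graph $W-E(P)$ has no odd vertices, so $P$ is bad and $|P|=3$. Any cycle of
$W-E(P)$ belongs to a decomposition of this graph into cycles. It thus suffices
to show that such a decomposition contains only squares.

Let $W'$ be a maximal connected union of $P$ and squares of the decomposition.
If $W'\ne W$, then a cycle $C$ of the decomposition with $|C|\ge5$ meets~$W'$.
Write $W'$ as a trail $w_0w_1\cdots w_{4k+3}$. Then $C$ meets one of the paths
$Y=w_{4i}w_{4i+1}w_{4i+2}w_{4i+3}$, and $W'-E(Y)$ is good by
Observation~\ref{obs:four}. We reach a contradiction by splitting $Y\cup C$
into a trail of length~$4$ and a path of length at least~$4$.

If $C$ contains an end of~$Y$, extend $Y$ by one edge of $C$ at that end; the
rest of $C$ is the path. Otherwise write $Y=y_0y_1y_2y_3$ with $y_2$ on~$C$,
and extend $y_0y_1y_2$ by two edges of~$C$. The rest of~$C$, together with
$y_2y_3$, is the path.
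\end{proof}

\begin{lemma}\label{lem:parity}
Suppose that $G$ has odd vertices, and let $v\in V(G)$. Then $G$ decomposes
into links of even length and at most one link of odd length, which
contains~$v$.
\end{lemma}

\begin{proof}
Join a new vertex to all the odd vertices, take an Euler tour, and delete the
new vertex. This decomposes $G$ into links, with each odd vertex an end of
exactly one. Among all such decompositions choose one that minimizes
$\sum(1+\dist(v,W))$, where the sum is over the links $W$ of odd length.

Suppose that a link $W$ of odd length shares a vertex $w$ with another
link~$W'$. Cut them at $w$ into trails $A,B$ and $A',B'$, possibly trivial.
Since $|A|$ and $|B|$ have different parities, we can name these two so that
$|A|+|A'|$ is even. We may then replace $W,W'$ by the links $AA'$ and~$BB'$.

If $W$ avoids~$v$, do this with $w$ a vertex of $W$ nearest to~$v$, and with
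$B'$ containing the first edge of a shortest path from $w$ to~$v$. Then $BB'$
is nearer to $v$ than $W$ was, and the sum decreases. So all links of odd
length contain~$v$. If there were two, the replacement at $w=v$ would turn them
into two links of even length, and again decrease the sum.
\end{proof}

Links of even length are good by Lemma~\ref{lem:link}, so we obtain the
following.

\begin{corollary}\label{cor:odd}
A bad graph in $\G$ has an odd number of edges, and each of its vertices lies
on a bad link.
\end{corollary}

\begin{lemma}\label{lem:cycle}
Let $G$ be bad and let $C$ be a cycle of~$G$. Then $C$ is a square, and all odd
vertices of $G$ lie in one component of $G-E(C)$.
\end{lemma}

\begin{proof}
Every component of $G-E(C)$ meets~$C$. Call a component that contains odd
vertices \emph{heavy} if it has an odd number of edges, and \emph{light}
otherwise. Components that are not heavy are good, by Corollary~\ref{cor:odd},
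so at least one is heavy.

If there is only one heavy component, then $C$ is a square. Indeed, by
Lemma~\ref{lem:parity} this component decomposes into a link $W$ that meets $C$
and links of even length. So $W\cup C$ is a bad link, and Lemma~\ref{lem:link}
applies.

It is now enough to refute the assumption that two components contain odd
vertices. If several components are heavy, keep all the heavy ones. If only one
is, keep it and one light component. Delete the edges of the other components.
Choose a subpath $R$ of $C$ that joins vertices $v_1,v_2$ of distinct kept
components $G_1,G_2$, with $G_1$ heavy, and has no inner vertex in a kept
component. Let $R'$ be the other subpath of $C$ between $v_1$ and~$v_2$.

By Lemma~\ref{lem:parity}, each $G_i$ decomposes into a link $W_i$ through
$v_i$ and links of even length. Delete the latter too. We have removed only
good subgraphs, so the remaining edges form a bad graph $G^*\in\G$, and $|G^*|$
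is odd. Cut $W_i$ at $v_i$ into trails $A_i,B_i$ that lead to its ends
$a_i,b_i$.

For $X\in\{A_1,B_1\}$ and $Y\in\{A_2,B_2\}$, consider the link $XRY$. Every
path in it between its ends contains~$R$. Also,
\begin{equation}\label{eq:odd}
\text{if $|XRY|$ is odd, then $XRY$ is bad.}
\end{equation}
To see this, note that the other edges of $G^*$ form a connected graph, since
all the remaining pieces meet~$R'$. This graph is in $\G$ and has an even
number of edges, so it is good.

As $\dist(a_2,b_2)\ge3$, we may assume that $\dist(v_2,a_2)\ge2$. As $|W_1|$ is
odd, we may then assume that $|A_1RA_2|$ is odd. By~\eqref{eq:odd} and
Lemma~\ref{lem:link}, $|A_1RA_2|\equiv3\pmod4$ and
\[
\dist(a_1,v_1)+|R|+\dist(v_2,a_2)\le3 .
\]
Hence $a_1=v_1$ and $|R|=1$.

If $G_2$ is heavy, then $|W_2|$ is odd, so $B_1RB_2$ also has odd length and is
bad. But a path in it between its ends has length at least
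$\dist(b_1,a_1)+1\ge4$, contrary to Lemma~\ref{lem:link}.

If $G_2$ is light, then $C$ is a square, so $|R'|=3$. Now $G^*$ decomposes into
the link $A_1R'A_2$, of length $1$ modulo~$4$, and the link $B_1RB_2$, whose
length is therefore even. Both are good by Lemma~\ref{lem:link}, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
All cycles are squares by Lemma~\ref{lem:cycle}. We show by induction on $|G|$
that every frame $T$ of $G$ is a bad tree in~$\G$. This is clear if $T=G$.
Otherwise $G-E(T)$ contains a cycle~$C$, and by Lemma~\ref{lem:cycle} one
component $G'$ of $G-E(C)$ contains all the odd vertices. Then $G'\in\G$ is
bad. It contains~$T$, because every component of $T$ has an odd vertex. So $T$
is a frame of~$G'$, and the induction hypothesis applies.

By Corollary~\ref{cor:odd}, every vertex of $T$ lies on a bad link of~$T$. In a
tree, a bad link is a $3$-path with odd ends.
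\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:remarks}

Two special cases of Fact~1 need only a small part of the proof. For graphs
with an even number of edges, Lemmas~\ref{lem:link} and~\ref{lem:parity} already
give a 4-pc decomposition. For trees, it is enough to add
Lemma~\ref{lem:skel}. The application to Gallai's conjecture in~\cite{JW}
requires a separate step, which turns cycles into paths; we have not revisited
that step.

Jim\'enez and Wakabayashi ask what happens when odd vertices may be at
distance~$2$. The proof of Lemma~\ref{lem:parity} works in every connected
graph. However, a link can then be a $2$-path, so links of even length need not
be good, and parity alone no longer suffices.

\end{document}
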